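\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Dn}{\partial_{\nu}}
\newcommand{\Dt}{\partial_{\tau}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Construction of the Global Attractor for a Berger Plate with Nonlinear Boundary Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Berger plate without rotational inertia is studied on a star-shaped domain. The edge is hinged, and nonlinear damping acts through the bending moment alone. Geredeli and Webster proved that these dynamics have a compact global attractor, by an argument that depends on microlocal trace estimates for the Euler--Bernoulli equation. We give a short proof of their theorem that does not use those estimates. The one trace bound we need follows from elliptic regularity and an integration by parts in time. A single linear inequality, averaged over a long time interval, then gives both the absorbing set and asymptotic smoothness.
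\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of a thin nonlinear plate that loses energy only at its edge. The plate occupies a bounded domain $\Omega\subset\mathbb R^2$ with smooth boundary $\Gamma$, and its deflection obeys Berger's equation:
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+\Delta^2u+\big(\gamma-\|\nabla u\|^2\big)\Delta u=p & \text{in } (0,\infty)\times\Omega,\\
u=0,\quad \Delta u=-D(\Dn u_t) & \text{on } (0,\infty)\times\Gamma,\\
u(0)=u_0,\quad u_t(0)=u_1.
\end{cases}
\end{equation}
Here $p\in L^2(\Omega)$ is a transverse load, $\gamma\in\mathbb R$ measures the in-plane load, and $D$ is a monotone feedback. As in \cite{gw}, these hinged dissipative boundary conditions are labeled (HD).

\vspace{.3cm}\noindent\textbf{Notation}: The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $\|\cdot\|_{s,\Gamma}$, and $s$ is omitted when it is zero. The inner products of $L^2(\Omega)$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$. On $\Gamma$ we have the outer unit normal $\nu$, a unit tangent $\tau$, and the arclength derivative $\Dt$. A constant $C$ depends only on $\Omega,\gamma,p,D$ and the point $\mathbf x_0$ fixed below. A constant $C_R$ may also depend on an energy level $R$. \emph{Neither depends on the length $T$ of the time interval.}

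\subsection{Previous Results and Mathematical Motivation}

The multiplier method for boundary damped plates is presented by Lagnese \cite{lagnese}. When only the moment is controlled, the method produces boundary traces that the energy does not bound. Ji and Lasiecka \cite{ji} overcame this for a semilinear Kirchhoff plate. They inverted the Laplacian to handle the third order trace, and they used the sharp trace estimates of Lasiecka and Triggiani \cite{sharptrace}, which rest on microlocal analysis, for the second order traces. The same estimates underlie the treatment of von Karman plates with hinged dissipation by Chueshov and Lasiecka \cite[Section 10.5]{springer}.

The attractor for \eqref{plate} is due to Geredeli and Webster \cite{gw}. From \cite{sharptrace} they derive an observability inequality that is superlinear in the energy, and they iterate it by the method of \cite{cel} to obtain an absorbing set. For asymptotic smoothness they adapt a second observability inequality from \cite{springer}, decompose the nonlinearity, and iterate again.

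Avalos, Geredeli and Webster \cite{agw} continued this analysis. They allow a clamped, undamped boundary component, remove the geometric condition on the damped component, and study the dimension and smoothness of the attractor. We do not reprove these extensions. Our aim is an elementary proof of the theorem of \cite{gw}, for which we know of no earlier argument that avoids the sharp trace theory.

\subsection{Functional Setting}

Let $V=(H^2\cap H^1_0)(\Omega)$, with the norm $\|\Delta\cdot\|$, which is equivalent to $\|\cdot\|_2$. The state space is $\sH=V\times L^2(\Omega)$. We use the energies
\[
\widehat E=\tfrac12\|u_t\|^2+\tfrac12\|\Delta u\|^2+\tfrac14\|\nabla u\|^4,
\qquad
\sE=\widehat E-\tfrac{\gamma}{2}\|\nabla u\|^2-(p,u).
\]
By Young's inequality,
\begin{equation}\label{compare}
\tfrac12\widehat E-C\le\sE\le\tfrac32\widehat E+C.
\end{equation}
Thus the sets $\sW_R=\{y\in\sH:\sE(y)<R\}$ are open and bounded, and every bounded subset of $\sH$ lies in one of them. We abbreviate
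\[
b(u)=\|\nabla u\|^2-\gamma,\qquad F(u)=p+b(u)\Delta u,
\]
so that the plate equation reads $u_{tt}+\Delta^2u=F(u)$.

Let $G$ be the inverse of $\Delta$ with zero Dirichlet data, and let $L$ be harmonic extension from $\Gamma$ to $\Omega$. By classical elliptic theory \cite[Chapters 1--2]{lm}, the following maps are bounded:
\begin{equation}\label{elliptic}
\begin{aligned}
G&:H^s(\Omega)\to H^{s+2}(\Omega)\quad(s\ge0), &
L&:H^s(\Gamma)\to H^{s+1/2}(\Omega)\quad(s\ge0),\\
\Dn&:H^s(\Omega)\to H^{s-3/2}(\Gamma)\quad(s>3/2),\quad &
\Dn L&:H^1(\Gamma)\to L^2(\Gamma).
\end{aligned}
\end{equation}
The last one is the Dirichlet-to-Neumann map, interpolated between $H^{1/2}\to H^{-1/2}$ and $H^{3/2}\to H^{1/2}$. For $g\in H^{1/2}(\Gamma)$ and $\phi\in V$, Green's formula gives
\begin{equation}\label{green}
(\nabla Lg,\nabla\phi)=0,\qquad (Lg,\Delta\phi)=\langle g,\Dn\phi\rangle.
\end{equation}

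\subsection{Main Result and Discussion}

The hypotheses on the damping and on the domain are those of \cite{gw}.

\begin{assumption}\label{damp}
The function $D\in C^1(\mathbb R)$ is nondecreasing, $D(0)=0$, and $0<m\le D'(s)\le M<\infty$ whenever $|s|\ge1$.
\end{assumption}

\noindent In particular, $D$ is globally Lipschitz, and for all $s\in\mathbb R$
\begin{equation}\label{Dfacts}
D(s)^2\le C\,sD(s),\qquad |s|\le1+|D(s)|/m.
\end{equation}

\begin{assumption}\label{geom}
For some $\mathbf x_0\in\mathbb R^2$, the field $h(\mathbf x)=\mathbf x-\mathbf x_0$ satisfies $h\cdot\nu\ge0$ on $\Gamma$.
\end{assumption}

Under Assumption \ref{damp}, the generalized solutions of \eqref{plate} define a semiflow $S(t)$ on $\sH$ (Section \ref{wp}). We prove the main theorem of \cite{gw}, which is Theorem 1.3 in the arXiv version.

\begin{theorem}[Geredeli--Webster]\label{main}
Let Assumptions \ref{damp} and \ref{geom} hold. Then $(S(t),\sH)$ has a compact global attractor. That is, there is a compact set $\mathbf A\subset\sH$ such that $S(t)\mathbf A=\mathbf A$ for $t\ge0$ and
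\[
\lim_{t\to\infty}\,\sup_{y\in B}\operatorname{dist}_{\sH}\big(S(t)y,\mathbf A\big)=0
\quad\text{for every bounded } B\subset\sH.
\]
\end{theorem}

\begin{remark}
The proof does not need $D$ to be strictly increasing, so the feedback may vanish near the origin. Assumption \ref{geom} is used only once, in \eqref{sign}.
\end{remark}

\subsection{Technical Challenges and Contributions}

\subsubsection{Principal Challenge}
The flux multiplier $h\cdot\nabla u$ pairs the feedback $D(\Dn u_t)$ with the trace $\Dt\Dn u$. The energy bounds this trace in $H^{-1/2}(\Gamma)$, while the dissipation bounds the feedback only in $L^2(\Gamma)$. In \cite{gw} the missing half derivative is supplied by \cite{sharptrace}.

\subsubsection{Principal Contributions}
\begin{itemize}
\item We recover the half derivative directly. Inverting $\Delta^2$ expresses $\Dn u$ as an $H^1(\Gamma)$ function plus the time derivative of an $H^2(\Gamma)$ function. One integration by parts moves that time derivative onto $\Dn u$, where the damping controls it. See \eqref{trace}.

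\item We need no precision in this bound. The feedback is square integrable on the whole half line, so its pairing with the trace over $[0,T]$ is $O(\sqrt T)$. It disappears in the time average, however the constant depends on the energy. This removes the time cutoffs and both iterations.

\item One linear inequality, Lemma \ref{key}, serves for solutions and for their differences.
\end{itemize}

The other ingredients come from earlier work. The combination $u+2h\cdot\nabla u$ and the favorable sign of the Berger boundary term are from \cite{gw}. Our harmonic correction \eqref{mult} of this multiplier is, by \eqref{green}, a dual form of the way $\Dn\Delta u$ is eliminated in \cite{ji,gw}; it keeps that trace from appearing at all. The computation \eqref{trace} follows the usual proof of an intermediate derivative inequality (cf.\ \cite[Chapter 1]{lm}). Averaging against a finite dissipation integral, and estimating differences of solutions up to compact terms, are methods of Khanmamedov \cite{kh} and of Chueshov and Lasiecka \cite{springer}. Section \ref{wp} is standard and is included for completeness.

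\section{Solutions and Well-Posedness}\label{wp}

\begin{definition}
A \textbf{strong solution} of \eqref{plate} is a function $u$ such that $(u,u_t):[0,\infty)\to\sH$ is locally Lipschitz and, for almost every $t$,
\begin{equation}\label{weak}
(u_{tt},\phi)+(\Delta u,\Delta\phi)=(F(u),\phi)-\langle D(\Dn u_t),\Dn\phi\rangle\qquad\text{for all }\phi\in V.
\end{equation}
A \textbf{generalized solution} is a limit of strong solutions, with $(u,u_t)$ converging in $C([0,T];\sH)$ for every $T$.
\end{definition}

\noindent For a strong solution, $u_t\in L^\infty(0,T;V)$. We may therefore take $\phi=u_t$, which gives
\begin{equation}\label{energy}
\sE(t)+\int_s^t\langle D(\Dn u_t),\Dn u_t\rangle=\sE(s),\qquad 0\le s\le t.
\end{equation}

\begin{lemma}\label{flow}
Let Assumption \ref{damp} hold. Strong solutions exist for a dense set of data in $\sH$, and every $y\in\sH$ is the initial value of a unique generalized solution $S(t)y$. The maps $S(t)$ form a continuous semiflow along which $\sE$ is nonincreasing.
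\end{lemma}

\begin{proof}
Define $\mathbb A(u,v)=(-v,k)$ for those $(u,v)\in V\times V$ for which some $k\in L^2(\Omega)$ satisfies
\[
(\Delta u,\Delta\phi)+\langle D(\Dn v),\Dn\phi\rangle=(k,\phi)\qquad\text{for all }\phi\in V.
\]
The domain of $\mathbb A$ contains the dense set $\{u\in V:\Delta u\in V\}\times C_0^\infty(\Omega)$, and $\mathbb A$ is monotone in $\sH$ because $D$ is nondecreasing. Given $(a,c)\in\sH$, the convex, continuous, coercive functional
\[
v\mapsto\tfrac12\|v-c\|^2+\tfrac12\|\Delta(v+a)\|^2+\int_\Gamma\int_0^{\Dn v}D(s)\,ds
\]
has a minimizer $v\in V$. Its Euler equation says that $(I+\mathbb A)(v+a,v)=(a,c)$. Hence $I+\mathbb A$ is onto.

For $U=(u,u_t)$, equation \eqref{weak} is $U'+\mathbb AU=(0,F(u))$, and $F:V\to L^2(\Omega)$ is Lipschitz on bounded sets. Let $U(0)\in\sW_R$ belong to the domain of $\mathbb A$. Compose $F$ with the radial retraction of $V$ onto a ball so large that $F$ is unchanged on $\sW_R$. The result is globally Lipschitz, so Theorem \ref{kato} solves the modified equation for all time. While this solution is in the open set $\sW_R$, it satisfies \eqref{energy}. It therefore never leaves $\sW_R$, and it is a strong solution of \eqref{plate}.

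For two strong solutions in $\sW_R$, monotonicity and Gronwall's inequality give
\[
\|U(t)-W(t)\|_{\sH}\le e^{C_Rt}\|U(0)-W(0)\|_{\sH}.
\]
The remaining assertions follow by density.
\end{proof}

Our strong solutions are also strong in the sense of \cite{gw}, so by density $S(t)$ is the semiflow considered there. By \eqref{compare}, \eqref{Dfacts} and \eqref{energy}, every strong solution starting in $\sW_R$ satisfies
\begin{equation}\label{apriori}
\|\Delta u\|+\|u_t\|+\|F(u)\|\le C_R,\qquad
\int_0^\infty\|D(\Dn u_t)\|_\Gamma^2\le C_R,\qquad
\int_0^T\|\Dn u_t\|_\Gamma^2\le CT+C_R.
\end{equation}
The coefficient of $T$ in the last bound is independent of $R$. Moreover, $D(\Dn u_t)\in L^\infty(0,T;H^{1/2}(\Gamma))$, because $\Dn u_t$ belongs to this space and $D$ is Lipschitz.

\section{Long Time Behavior Under (HD)---Proof of Theorem \ref{main}}

\subsection{Overview of the Proof}

By Theorem \ref{abstract} in the Appendix, we need a bounded absorbing set and asymptotic compactness. Section \ref{sec:lin} proves an inequality for the linear plate. Applied to one solution of \eqref{plate}, it gives the absorbing set (Theorem \ref{absorb}). Applied to the difference of two solutions, it gives compactness (Theorem \ref{smooth}).

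\subsection{An Estimate for the Linear Plate}\label{sec:lin}

In this section $h=\mathbf x-\mathbf x_0$, with no condition on the sign of $h\cdot\nu$. The divergence theorem gives
\begin{equation}\label{div}
2(v,h\cdot\nabla v)=-2\|v\|^2+\int_\Gamma(h\cdot\nu)v^2,\qquad v\in H^1(\Omega).
\end{equation}
Our multiplier is
\begin{equation}\label{mult}
\cM z=z+2h\cdot\nabla z-2L\big((h\cdot\nu)\Dn z\big).
\end{equation}
If $z\in V$, then $\nabla z=(\Dn z)\nu$ on $\Gamma$, so $\cM z$ vanishes on $\Gamma$. By \eqref{elliptic}, the map $\cM:V\to H^1_0(\Omega)$ is bounded, and $\cM z\in V$ when $z\in V\cap H^3(\Omega)$. Below, $H^{-1/4}(\Omega)$ is the dual of $H^{1/4}(\Omega)=H_0^{1/4}(\Omega)$.

\begin{lemma}\label{key}
Let $T\ge1$, $f\in L^\infty(0,T;L^2(\Omega))$ and $g\in L^\infty(0,T;H^{1/2}(\Gamma))$. Suppose that $(z,z_t):[0,T]\to\sH$ is Lipschitz and that, for almost every $t$,
\begin{equation}\label{linear}
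(z_{tt},\phi)+(\Delta z,\Delta\phi)=(f,\phi)+\langle g,\Dn\phi\rangle\qquad\text{for all }\phi\in V.
\end{equation}
Let $K$ be a constant such that
\begin{equation}\label{K}
\|\Delta z\|+\|z_t\|+\|f\|\le K\ \text{ on }[0,T],\qquad
\int_0^T\|g\|_\Gamma^2\le K^2,\qquad
\int_0^T\|\Dn z_t\|_\Gamma^2\le K^2T.
\end{equation}
Then
\begin{equation}\label{keyineq}
\int_0^T\big\{\|z_t\|^2+3\|\Delta z\|^2\big\}
\le CK^2\sqrt T+\int_0^T\big\{(f,\cM z)+C\|z_t\|_{-1/4}\|\Dn z_t\|_\Gamma\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\theta=\Dn z$.

\vspace{.15cm}\noindent\emph{Step 1: The trace bound.}
We have $(k,\phi)=(Gk,\Delta\phi)$ for $k\in L^2(\Omega)$ and $\phi\in V$, and $\Delta$ maps $V$ onto $L^2(\Omega)$. Together with \eqref{green}, this turns \eqref{linear} into
\begin{equation}\label{invert}
\Delta z=Lg+G(f-z_{tt}).
\end{equation}
Thus, for almost every $t$, we have $\Delta z\in H^1(\Omega)$, $z\in H^3(\Omega)$, and $\Delta z=g$ on $\Gamma$. Applying $\Dn G$ to \eqref{invert} gives
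\[
\theta+\eta_t=\zeta,\qquad\text{where}\quad \eta=\Dn G^2z_t,\quad \zeta=\Dn\big(GLg+G^2f\big).
\]
By \eqref{elliptic}, $G^2$ maps $L^2(\Omega)$ into $H^4(\Omega)$, and $GL$ maps $L^2(\Gamma)$ into $H^{5/2}(\Omega)$. Hence
\[
\|\theta\|_\Gamma+\|\eta\|_{2,\Gamma}\le CK,\qquad \|\zeta\|_{1,\Gamma}\le C\big(\|g\|_\Gamma+K\big).
\]
Also, $\theta$ and $\eta$ are Lipschitz in $t$ with values in $L^2(\Gamma)$ and $H^2(\Gamma)$, respectively. Expand $\|\Dt\zeta\|_\Gamma^2=\|\Dt\theta+\Dt\eta_t\|_\Gamma^2$, drop $\|\Dt\eta_t\|_\Gamma^2$, and integrate by parts along $\Gamma$, which has no endpoints:
\[
\|\Dt\theta\|_\Gamma^2\le\|\Dt\zeta\|_\Gamma^2+2\langle\theta,\Dt^2\eta_t\rangle.
\]
Now integrate by parts in time. By \eqref{K} and $T\ge1$,
\begin{equation}\label{trace}
\int_0^T\|\Dt\theta\|_\Gamma^2
\le\int_0^T\|\Dt\zeta\|_\Gamma^2+2\langle\theta,\Dt^2\eta\rangle\Big|_0^T-2\int_0^T\langle\theta_t,\Dt^2\eta\rangle
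\le CK^2T.
\end{equation}

\noindent\emph{Step 2: The normal derivative of the multiplier.}
Let $\kappa$ be the curvature of $\Gamma$, so that $\Dt\nu=\kappa\tau$. Differentiating $\nabla z=\theta\nu$ along $\Gamma$ shows that the Hessian of $z$ satisfies $\nabla^2z(\tau,\nu)=\Dt\theta$ and $\nabla^2z(\tau,\tau)=\kappa\theta$. Since $\Delta z=g$ on $\Gamma$, it follows that $\nabla^2z(\nu,\nu)=g-\kappa\theta$. Therefore
\[
\Dn\cM z=3\theta+2(h\cdot\nu)(g-\kappa\theta)+2(h\cdot\tau)\Dt\theta-2\Dn L\big((h\cdot\nu)\theta\big).
\]
By \eqref{elliptic} and \eqref{trace},
\begin{equation}\label{normal}
\int_0^T\|\Dn\cM z\|_\Gamma^2\le C\int_0^T\big\{\|g\|_\Gamma^2+\|\theta\|_{1,\Gamma}^2\big\}\le CK^2T.
\end{equation}

\noindent\emph{Step 3: The multiplier identity.}
Note that $\Delta\cM z=5\Delta z+2h\cdot\nabla\Delta z$. Using \eqref{div} with $v=\Delta z$ and with $v=z_t$, we find
\[
(\Delta z,\Delta\cM z)=3\|\Delta z\|^2+\int_\Gamma(h\cdot\nu)g^2,\qquad
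-(z_t,\cM z_t)=\|z_t\|^2+2\big(z_t,L((h\cdot\nu)\theta_t)\big).
\]
By Step 1, $\phi=\cM z$ is admissible in \eqref{linear} for almost every $t$. The function $(z_t,\cM z)$ is Lipschitz in $t$, and we obtain
\[
\frac{d}{dt}(z_t,\cM z)+\|z_t\|^2+3\|\Delta z\|^2
=(f,\cM z)-2\big(z_t,L((h\cdot\nu)\theta_t)\big)+\big\langle g,\Dn\cM z-(h\cdot\nu)g\big\rangle.
\]
Integrate over $[0,T]$. The endpoint terms are bounded by $CK^2$. By the Cauchy--Schwarz inequality, \eqref{K} and \eqref{normal}, the last term contributes at most $CK^2\sqrt T$. Finally, $\|L((h\cdot\nu)\theta_t)\|_{1/4}\le C\|\theta_t\|_\Gamma$ by \eqref{elliptic}. This proves \eqref{keyineq}.
\end{proof}

\subsection{Explicit Estimate on the Absorbing Set}

\begin{theorem}\label{absorb}
Let Assumptions \ref{damp} and \ref{geom} hold. There is a constant $R_0$, independent of $R$, such that
\begin{equation}\label{rate}
\sE\big(S(T)y\big)\le R_0+\frac{C_R}{\sqrt T}\qquad\text{for all } y\in\sW_R,\ T\ge1.
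\end{equation}
Consequently, $\mathscr B=\sW_{R_0+1}$ is a bounded absorbing set.
\end{theorem}

\begin{proof}
Since $\sW_R$ is open, Lemma \ref{flow} reduces the claim to a strong solution $u$. By \eqref{apriori}, Lemma \ref{key} applies with $z=u$, $f=F(u)$, $g=-D(\Dn u_t)$ and $K=C_R$.

By \eqref{green}, the harmonic part of $\cM u$ does not contribute to $(\nabla u,\nabla\cM u)$. Applying \eqref{div} to the components of $\nabla u$, and then Assumption \ref{geom}, we get
\begin{equation}\label{sign}
(\nabla u,\nabla\cM u)=3\|\nabla u\|^2+2\big(\nabla u,(h\cdot\nabla)\nabla u\big)
=\|\nabla u\|^2+\int_\Gamma(h\cdot\nu)|\Dn u|^2\ge\|\nabla u\|^2.
\end{equation}
Since $\|\cM u\|_1\le C\|\Delta u\|$, it follows that
\begin{align*}
(F(u),\cM u)&=(p,\cM u)+\gamma(\nabla u,\nabla\cM u)-\|\nabla u\|^2(\nabla u,\nabla\cM u)\\
&\le C\big(1+\|\nabla u\|\big)\|\Delta u\|-\|\nabla u\|^4
\le\|\Delta u\|^2-\tfrac12\|\nabla u\|^4+C.
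\end{align*}
Also, $C\|u_t\|_{-1/4}\|\Dn u_t\|_\Gamma\le\frac12\|u_t\|^2+C\|\Dn u_t\|_\Gamma^2$. Insert these two estimates in \eqref{keyineq} and use the last bound in \eqref{apriori}:
\[
\int_0^T\widehat E\le CT+C_R\sqrt T.
\]
As $\sE$ is nonincreasing, \eqref{compare} gives $T\sE(T)\le\int_0^T\sE\le\frac32\int_0^T\widehat E+CT$. Division by $T$ yields \eqref{rate}.
\end{proof}

\subsection{Asymptotic Smoothness---Completion of the Proof of Theorem \ref{main}}

We establish asymptotic smoothness in the following form, which needs no geometric condition.

\begin{theorem}\label{smooth}
Let Assumption \ref{damp} hold. For every $R$ and every $T\ge1$, the set $S(T)\sW_R$ is covered by finitely many subsets of $\sH$ of diameter at most $C_RT^{-1/4}$.
\end{theorem}

\begin{proof}
Let $u,w$ be strong solutions starting in $\sW_R$, and set
\[
z=u-w,\qquad E_z=\tfrac12\|z_t\|^2+\tfrac12\|\Delta z\|^2,\qquad
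\rho=\max_{[0,T]}\big\{\|\nabla z\|+\|z_t\|_{-1/4}\big\}.
\]
Then $z$ solves \eqref{linear} with
\[
f=b(u)\Delta z+\big(b(u)-b(w)\big)\Delta w,\qquad g=D(\Dn w_t)-D(\Dn u_t),
\]
and \eqref{K} holds with $K=C_R$ by \eqref{apriori}. Since $|b(u)|\le C_R$ and $|b(u)-b(w)|\le C_R\rho$, we have
\[
(f,\cM z)=-b(u)(\nabla z,\nabla\cM z)+\big(b(u)-b(w)\big)(\Delta w,\cM z)\le C_R\rho.
\]
Moreover, $\int_0^T\|z_t\|_{-1/4}\|\Dn z_t\|_\Gamma\le C_RT\rho$. Lemma \ref{key} therefore gives
\begin{equation}\label{mean}
\frac1T\int_0^TE_z\le C_R\big(T^{-1/2}+\rho\big).
\end{equation}

Next take $\phi=z_t$ in \eqref{linear}. Monotonicity of $D$ gives $\langle g,\Dn z_t\rangle\le0$, and $\frac{d}{dt}b(u)=-2(\Delta u,u_t)$. Using $\|\nabla z\|^2\le C_R\rho$, we find
\[
\frac{d}{dt}\Big\{E_z+\tfrac12b(u)\|\nabla z\|^2\Big\}
\le-(\Delta u,u_t)\|\nabla z\|^2+\big(b(u)-b(w)\big)(\Delta w,z_t)\le C_R\rho.
\]
Hence $E_z(T)\le E_z(t)+C_RT\rho$ for $0\le t\le T$. Averaging in $t$ and using \eqref{mean}, we obtain
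\begin{equation}\label{diff}
E_z(T)\le C_R\big(T^{-1/2}+T\rho\big).
\end{equation}

The number $\rho$ is the distance between the two trajectories in $C([0,T];Y)$, where $Y=H^1_0(\Omega)\times H^{-1/4}(\Omega)$. The strong trajectories starting in $\sW_R$ are uniformly bounded in $\sH$, which embeds compactly in $Y$. By \eqref{apriori} and \eqref{weak} with $\phi\in H^2_0(\Omega)$, they are uniformly Lipschitz with values in $Z=L^2(\Omega)\times H^{-2}(\Omega)$. Ehrling's inequality $\|y\|_Y\le\delta\|y\|_{\sH}+C(\delta)\|y\|_Z$, valid for every $\delta>0$, shows that they are equicontinuous in $Y$. By the Arzel\`a--Ascoli theorem they form a totally bounded subset of $C([0,T];Y)$.

Split them into finitely many classes, within each of which $\rho\le T^{-3/2}$. By \eqref{diff}, the values at time $T$ of the trajectories in one class form a set of diameter at most $C_RT^{-1/4}$ in $\sH$. By Lemma \ref{flow}, the closures of these finitely many sets cover $S(T)\sW_R$.
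\end{proof}

\begin{proof}[Completion of the Proof of Theorem \ref{main}]
Let $\{y_n\}\subset\sH$ be bounded and let $t_n\to\infty$. Fix $T\ge1$. By Theorem \ref{absorb}, for all but finitely many $n$,
\[
S(t_n)y_n=S(T)S(t_n-T)y_n\in S(T)\mathscr B.
\]
By Theorem \ref{smooth}, the whole sequence $\{S(t_n)y_n\}$ is then covered by finitely many sets of diameter at most $CT^{-1/4}$. Since $T$ is arbitrary, the sequence is totally bounded and has a convergent subsequence. Both hypotheses of Theorem \ref{abstract} hold, and the compact global attractor exists.
\end{proof}

\section{Appendix}

Apart from classical facts about Sobolev spaces and the Dirichlet problem, the proof quotes two textbook results. The first is the existence theorem for Lipschitz perturbations of maximal monotone operators \cite[Chapter III]{brezis}.

\begin{theorem}\label{kato}
Let $\mathbb A$ be a monotone operator in a Hilbert space $X$ with $I+\mathbb A$ onto, and let $B:X\to X$ be globally Lipschitz. For every $U_0$ in the domain of $\mathbb A$ there is a locally Lipschitz function $U:[0,\infty)\to X$, with values in that domain, such that $U(0)=U_0$ and $U'+\mathbb AU=B(U)$ almost everywhere.
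\end{theorem}

The second is the basic existence criterion for attractors; see \cite[Chapter I]{temam} or \cite[Chapter 7]{springer}.

\begin{theorem}\label{abstract}
Let $S(t)$ be a continuous semiflow on a Banach space $X$. Suppose that:
\begin{enumerate}
\item[(i)] there is a bounded set $\mathscr B$ such that, for each bounded $B\subset X$, one has $S(t)B\subset\mathscr B$ for all sufficiently large $t$;
\item[(ii)] $\{S(t_n)y_n\}$ has a convergent subsequence whenever $\{y_n\}$ is bounded and $t_n\to\infty$.
\end{enumerate}
Then $\mathbf A=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S(t)\mathscr B}$ is a compact global attractor.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{agw} G. Avalos, P.G. Geredeli and J.T. Webster, Finite dimensional smooth attractor for the Berger plate with dissipation acting on a portion of the boundary, \emph{Commun. Pure Appl. Anal.} 15 (2016), 2301--2328.

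\bibitem{brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{cel} I. Chueshov, M. Eller and I. Lasiecka, On the attractor for a semilinear wave equation with critical exponent and nonlinear boundary dissipation, \emph{Comm. Partial Differential Equations} 27 (2002), 1901--1951.

\bibitem{springer} I. Chueshov and I. Lasiecka, \emph{Von Karman Evolution Equations}, Springer, 2010.

\bibitem{gw} P.G. Geredeli and J.T. Webster, Qualitative results on the dynamics of a Berger plate with nonlinear boundary damping, \emph{Nonlinear Anal. Real World Appl.} 31 (2016), 227--256; arXiv:1509.06020.

\bibitem{ji} G. Ji and I. Lasiecka, Nonlinear boundary feedback stabilization for a semilinear Kirchhoff plate with dissipation acting only via moments---limiting behavior, \emph{J. Math. Anal. Appl.} 229 (1999), 452--479.

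\bibitem{kh} A.Kh. Khanmamedov, Global attractors for von Karman equations with nonlinear interior dissipation, \emph{J. Math. Anal. Appl.} 318 (2006), 92--101.

\bibitem{lagnese} J. Lagnese, \emph{Boundary Stabilization of Thin Plates}, SIAM, 1989.

\bibitem{sharptrace} I. Lasiecka and R. Triggiani, Sharp trace estimates of solutions to Kirchhoff and Euler--Bernoulli equations, \emph{Appl. Math. Optim.} 28 (1993), 277--306.

\bibitem{lm} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
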